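# A short proof of the isochronicity criterion for Hamiltonians with homogeneous nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Yang determined when a complex Hamiltonian $xy+P(x,y)$, with $P$ homogeneous, has an isochronous center at the origin. Their proof uses the global topology of the level curves. We prove their theorem from two short lemmas. First, a geometric series shows that the Taylor coefficients of the period are nonzero multiples of the constant terms of the powers of $P(z,1/z)$. Second, one symmetric polynomial shows that these constant terms all vanish only in the obvious cases. Both lemmas are proved in full.

## 1. The theorem and its background

Let $d\ge 3$ and

$$
H=xy+P(x,y),\qquad P(x,y)=\sum_{j=0}^{d}a_jx^{d-j}y^j,\qquad a_j\in\mathbb C .
$$

We consider the system $\dot x=H_y,\ \dot y=-H_x$ on $\mathbb C^2$. In the notation of [DY], $d=n+1$ and $P=H_{n+1}$.

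We recall the standard definitions. By the Morse lemma, $H=uv$ in local holomorphic coordinates $(u,v)=(x,y)+\text{higher-order terms}$. For small $h\neq0$, the part of the curve $H=h$ in a fixed small bidisc $|u|,|v|<\varepsilon$ is an annulus parametrized by $u$. The *vanishing cycle* $\gamma_h$ is represented by any loop in this annulus along which $u$ winds once around $0$. The *period function* is

$$
T(h)=\oint_{\gamma_h}dt=\oint_{\gamma_h}\frac{dx}{H_y}.
$$

The origin is an *isochronous center* if $T$ is a nonzero constant. Since $T$ is analytic, it is enough to test this for small $h$.

**Theorem** (Dong–Yang [DY, Theorem 1]). *The origin is an isochronous center if and only if one of the following holds:*

* **(I)** $a_j=0$ *for all* $0\le j\le d/2$;
* **(II)** $a_j=0$ *for all* $d/2\le j\le d$.

### Previous results

The cases $d=3,4$ are due to Christopher and Rousseau [CR]. Arcet, Giné and Romanovski [AGR] reached $d=8$ by computer algebra.

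The only earlier proof for all degrees that I know is that of Dong and Yang. They give a short normal-form proof of sufficiency, but their proof of necessity is long. It needs five auxiliary theorems on critical points and points at infinity, which use Newton polygons and weighted blow-ups. It then applies results of Gavrilov [G] and ends with a Picard–Lefschetz computation in five cases.

### What is new

The contribution of this paper is a short, self-contained proof of the whole theorem. It has two steps.

1. Lemma 1 reduces isochronicity to the vanishing of the constant terms of all positive powers of one Laurent polynomial. To my knowledge, this reduction has not been used for this problem before.
2. Lemma 2 decides when these constant terms vanish. Its statement is the one-variable theorem of Duistermaat and van der Kallen [DK]. Their proof continues a sum of residues analytically. Monsky's proof, as adapted in [ES], uses Puiseux expansions at two places. We replace that part of the argument by evaluating one polynomial at $0$.

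Beyond the definition of $\gamma_h$, the only tools are Rouché's theorem, the residue theorem and the fundamental theorem on symmetric polynomials. The same proof covers weighted homogeneous $P$ (Section 5).

Several ingredients have precedents. Explicit isochronicity conditions in terms of the Taylor coefficients of a Hamiltonian were given by Treschev [T], and Lemma 1 is a formula of that kind. Identity (4) below is a classical Wiener–Hopf identity. The polynomial $R$ in Section 3 is a specialization of one used to count lattice paths; see [BF] and [B, Proposition 1]. A similar passage from binary forms to constant terms is used for Gaussian moments in [DEZ]. No result of these papers is assumed below.

### Notation

Put

$$
f(z)=P(z,1/z)=\sum_{j=0}^d a_jz^{d-2j},\qquad c_k=\text{the constant term of }f^k ,
$$

with $c_0=1$. Condition (I) says that all exponents occurring in $f$ are negative, and (II) says that all are positive. Both hold if $f=0$.

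Since $P^k$ is homogeneous of degree $kd$, it can contain the monomial $x^my^m$ only when $2m=kd$. The coefficient of that monomial is $c_k$. If $kd$ is odd, then $c_k=0$.

## 2. The period function

**Lemma 1.** *For small $h\ne0$,*

$$
\frac{T(h)}{2\pi i}=1+\sum_{\substack{k\ge1\\ kd\ \mathrm{even}}}(-1)^k\binom{kd/2}{k}\,c_k\,h^{k(d-2)/2}. \tag{1}
$$

*Proof.* Let $r=2|h|^{1/2}$. On the torus $|x|=|y|=r$ we have $P=O(r^3)$, so for small $h$

$$
|h-P|\le \tfrac12r^2=\tfrac12|xy|. \tag{2}
$$

Fix $x$ with $|x|=r$. By Rouché's theorem, $H-h=xy-(h-P)$ has exactly one zero $y(x)$ in the disc $|y|<r$, and this zero is simple. As $x$ runs once around $|x|=r$, the point $(x,y(x))$ therefore traces a smooth loop on the curve $H=h$. Along this loop $|u-x|=O(r^2)<|x|$, so $u$ winds once around $0$. Thus the loop represents $\gamma_h$.

The residue of $dy/(H-h)$ at $y(x)$ is $1/H_y(x,y(x))$. Hence

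$$
\frac{T(h)}{2\pi i}
=\frac1{(2\pi i)^2}\oint_{|x|=r}\oint_{|y|=r}\frac{dy\,dx}{xy-(h-P)}
=\sum_{m\ge0}\frac1{(2\pi i)^2}\oint_{|x|=r}\oint_{|y|=r}\frac{(h-P)^m}{(xy)^{m+1}}\,dy\,dx ,
$$

where the geometric series converges uniformly by (2). The $m$-th summand is the coefficient of $x^my^m$ in

$$
(h-P)^m=\sum_{k=0}^m(-1)^k\binom mk h^{m-k}P^k .
$$

Only a term with $kd=2m$ can contribute, and it contributes $(-1)^k\binom mk h^{m-k}c_k$. Summing over $m$ gives (1). ∎

## 3. Constant terms of powers

**Lemma 2.** *Let $f\in\mathbb C[z,z^{-1}]$, and suppose that the constant term $c_k$ of $f^k$ vanishes for every $k\ge1$. Then the exponents occurring in $f$ are all positive or all negative.*

*Proof.* Suppose not. Since $c_1=0$, the exponent $0$ does not occur. So $f$ has a lowest exponent $-p<0$ and a highest exponent $q>0$. After dividing $f$ by a constant, we may assume that $z^q$ has coefficient $1$.

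For each $w\in\mathbb C$, factor the monic polynomial

$$
z^p\bigl(w+f(z)\bigr)=\prod_{\ell=1}^{p+q}(z+\zeta_\ell). \tag{3}
$$

The numbers $\zeta_\ell$ depend on $w$ and may be listed in any order. None of them is $0$, because their product is the coefficient of $z^{-p}$ in $f$. For $S\subset\{1,\dots,p+q\}$ write $\zeta_S=\prod_{\ell\in S}\zeta_\ell$, and define

$$
R(w)=\prod_{|S|=q}(w-\zeta_S).
$$

This product is symmetric in the $\zeta_\ell$. By (3), their elementary symmetric functions are polynomials in $w$. So $R$ is a polynomial in $w$. Moreover $R(0)\neq0$, since no $\zeta_\ell$ vanishes. We obtain a contradiction by showing that $R(w)=0$ for all large $w$.

Let $|w|>\max_{|z|=1}|f(z)|$. By Rouché's theorem, the polynomial (3) has $p$ zeros inside the unit circle, as $wz^p$ does, and it has none on the circle. So the set $A=\{\ell:|\zeta_\ell|>1\}$ has $q$ elements, and (3) can be rewritten as

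$$
1+\frac{f(z)}w=\frac{\zeta_A}{w}\prod_{\ell\in A}\Bigl(1+\frac z{\zeta_\ell}\Bigr)\prod_{\ell\notin A}\Bigl(1+\frac{\zeta_\ell}z\Bigr).
$$

On the circle $|z|=1$, define

$$
L(z)=\log\Bigl(1+\frac{f(z)}w\Bigr)-\sum_{\ell\in A}\log\Bigl(1+\frac z{\zeta_\ell}\Bigr)-\sum_{\ell\notin A}\log\Bigl(1+\frac{\zeta_\ell}z\Bigr).
$$

Each logarithm has the form $\log(1+t)$ with $|t|<1$, and we define it by its power series. These series converge uniformly on the circle.

The function $L$ is continuous and $e^{L}=\zeta_A/w$. So $L$ is constant, and equals its mean over the circle. The two sums over $\ell$ contain only nonzero powers of $z$, so they have mean $0$. The mean of $f^k$ is $c_k$. Therefore

$$
\zeta_A=w\,\exp\Bigl(\sum_{k\ge1}\frac{(-1)^{k-1}c_k}{k\,w^k}\Bigr). \tag{4}
$$

All these $c_k$ vanish, so $\zeta_A=w$. Hence $R(w)=0$ for all large $w$, which contradicts $R(0)\ne0$. ∎

## 4. Proof of the theorem

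Since $d\ge3$, the binomial coefficients in (1) are nonzero, and the exponents $k(d-2)/2$ are positive and distinct. Also $c_k=0$ whenever $kd$ is odd. So the origin is isochronous if and only if $c_k=0$ for all $k\ge1$.

If all these $c_k$ vanish, Lemma 2 gives (I) or (II). Conversely, under (I) or (II) the exponents of $f$ are all negative or all positive. The same then holds for $f^k$, so $c_k=0$ for all $k\ge1$ and $T\equiv2\pi i$. ∎

## 5. Two by-products

This section is not needed for the theorem.

**Corollary 1** (weighted homogeneous nonlinearities). *Let $\alpha,\beta,D>0$. Let $P$ be a polynomial all of whose monomials $x^ay^b$ satisfy $a+b\ge3$ and $\alpha a+\beta b=D$. Then the origin is an isochronous center of $xy+P$ if and only if either $a<b$ for all monomials of $P$, or $a>b$ for all of them.*

*Proof.* Define $f=P(z,1/z)$ and $c_k$ as before, and put $\mu=D/(\alpha+\beta)$. The numbers $a-b$ and $\alpha a+\beta b$ determine $(a,b)$. So there is no cancellation in $f$, and its exponents are exactly the differences $a-b$.

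The power $P^k$ can contain $x^my^m$ only for $m=k\mu$, and then the coefficient is $c_k$. The proof of Lemma 1 thus gives

$$
\frac{T(h)}{2\pi i}=1+\sum_{k\ge1,\ c_k\ne0}(-1)^k\binom{k\mu}{k}c_k\,h^{k(\mu-1)} .
$$

If $c_k\ne0$ for some $k\ge 1$, then $k\mu$ is an integer and $2k\mu\ge3k$, because $P^k$ has no terms of degree below $3k$. So the terms of the sum are nonzero and have distinct positive exponents. We conclude as in Section 4. ∎

**Corollary 2** (order of non-isochronicity). *In the setting of the theorem, suppose that neither (I) nor (II) holds. Let $K$ be the least $k\geq 1$ with $c_k\neq0$. Then $T(h)-2\pi i$ vanishes at $h=0$ to order exactly $K(d-2)/2$, and $K\le\binom{2d}{d}$.*

*Proof.* The order is read off from (1). For the bound we may assume $c_1=0$. Then $f$ has extreme exponents $-p<0<q$ with $p,q\le d$. Normalize $f$ as in Lemma 2, which does not change $K$.

The construction of $R$ and the derivation of (4) did not use the vanishing of the $c_k$. By (4), $w-\zeta_A=O(|w|^{1-K})$ as $w\to\infty$. Every other factor of $R$ is $O(|w|)$, because $|\zeta_S|\le|\zeta_A|=O(|w|)$. There are $B=\binom{p+q}{q}$ factors in all, so $R(w)=O(|w|^{B-K})$. Since $R$ is a nonzero polynomial, $K\le B\le\binom{2d}d$. ∎

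I do not claim that this bound is sharp. A conjecture arising from a question of Sturmfels [ESV, Conjecture 1] predicts $K\le p+q$.

## References

[AGR] B. Arcet, J. Giné and V. G. Romanovski, *Linearizability of planar polynomial Hamiltonian systems*, Nonlinear Anal. Real World Appl. 63 (2022), 103422.

[BF] C. Banderier and P. Flajolet, *Basic analytic combinatorics of directed lattice paths*, Theoret. Comput. Sci. 281 (2002), 37–80.

[B] M. Bousquet-Mélou, *Discrete excursions*, arXiv:math/0701171.

[CR] C. Christopher and C. Rousseau, *Nondegenerate linearizable centres of complex planar quadratic and symmetric cubic systems in $\mathbb C^2$*, Publ. Mat. 45 (2001), 95–123.

[DEZ] H. Derksen, A. van den Essen and W. Zhao, *The Gaussian moments conjecture and the Jacobian conjecture*, Israel J. Math. 219 (2017), 917–928.

[DY] G. Dong and J. Yang, *The topology and isochronicity on complex Hamiltonian systems with homogeneous nonlinearities*, arXiv:2311.07334.

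[DK] J. J. Duistermaat and W. van der Kallen, *Constant terms in powers of a Laurent polynomial*, Indag. Math. (N.S.) 9 (1998), 221–231.

[ESV] D. Erman, G. G. Smith and A. Várilly-Alvarado, *Laurent polynomials and Eulerian numbers*, arXiv:0908.2609.

[ES] A. van den Essen and J. Schoone, *Kernels of linear maps: A generalization of Duistermaat and Van der Kallen's theorem*, arXiv:2305.10062.

[G] L. Gavrilov, *Isochronicity of plane polynomial Hamiltonian systems*, Nonlinearity 10 (1997), 433–448.

[T] D. Treschev, *Isochronicity in 1 DOF*, arXiv:2112.15063.
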